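\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\ud{\mathrm{d}}
\def\La{\Lambda}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\begin{document}
\title{Approaching non-hyperbolic ergodic measures by hyperbolic sets without blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Yang and J. Zhang proved that, for a large class of robustly non-hyperbolic transitive
diffeomorphisms, every ergodic measure is a limit of hyperbolic sets in the weak$*$ topology and in
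entropy. We give a short proof of their theorem. It needs no blender, no connecting lemma and no
non-uniform shadowing lemma, and it handles hyperbolic and non-hyperbolic measures together.
\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold. A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if it
preserves a splitting $TM=E^s\oplus E^c\oplus E^u$ such that, for a suitable metric and at every
point,
$$\|Df|_{E^s}\|<\min\{1,m(Df|_{E^c})\}\leq\max\{1,\|Df|_{E^c}\|\}<m(Df|_{E^u}),$$
where $m(A)=\|A^{-1}\|^{-1}$. We work in the $C^1$ open set $\cU(M)$ of partially hyperbolic $C^1$
diffeomorphisms $f$ such that:
\begin{itemize}
\item $\dim(E^c)=1$;
\item two hyperbolic periodic points of $f$ have different indices;
\item for all diffeomorphisms $C^1$ close to $f$, the strong stable and strong unstable foliations
are \emph{minimal}, that is, all their leaves are dense.
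\end{itemize}
Examples are found near time-one maps of transitive Anosov flows and near skew-products over Anosov
diffeomorphisms, see~\cite{BDU}.

A \emph{hyperbolic set} is a non-empty compact invariant set over which $TM$ splits into a uniformly
contracted and a uniformly expanded bundle. The dimension of the former is its \emph{index}. An
ergodic measure is \emph{non-hyperbolic} if one of its Lyapunov exponents is zero. We write
$\cM_{inv}(\La,f)$ for the set of invariant probability measures carried by $\La$, and we fix a
distance $\ud$ on probability measures which induces the weak$*$ topology. Our purpose is to give a
new proof of the following result.

\begin{mainthm}[Yang--Zhang \cite{YZ}]\label{thmA}
There is a $C^1$ open and dense subset $\cV(M)$ of $\cU(M)$ with the following property. For every
$f\in\cV(M)$, every ergodic measure $\mu$ of $f$ and every $\e>0$, there is a hyperbolic set
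$\La_\e$ such that
\begin{itemize}
\item[--] $|h_\mu(f)-h_{top}(f|_{\La_\e})|<\e$;
\item[--] $\ud(\mu,\nu)<\e$ for all $\nu\in\cM_{inv}(\La_\e,f)$.
\end{itemize}
When $\mu$ is non-hyperbolic, each of the two values $\dim(E^s)$ and $\dim(E^s)+1$ can be prescribed
as the index of $\La_\e$.
\end{mainthm}

When such sets exist for all $\e>0$, we say that $\mu$ is \emph{approached by hyperbolic sets}.

For hyperbolic measures, results of this kind go back to A. Katok~\cite{Ka}; a $C^1$ version under
domination is in~\cite{Ge}. For non-hyperbolic measures, L. D\'iaz, K. Gelfert and
M. Rams~\cite{DGR} treated step skew-products, and C. Bonatti and J. Zhang~\cite{BZ} obtained
approximation by periodic measures in an open and dense subset of $\cU(M)$. The two proofs of
Theorem~\ref{thmA} known to us both start from blender-horseshoes, which are created by Hayashi's
connecting lemma~\cite{H} and the unfolding of a heterodimensional cycle~\cite{BD1,BD2}. Both leave
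hyperbolic measures to~\cite{Ka,Ge}.
\begin{itemize}
\item In~\cite{YZ}, thin strips are iterated through the blender. The lemmas of Pliss and Liao then
give periodic orbits, which are assembled into a horseshoe by means of Markov boxes.
\item L. D\'iaz, K. Gelfert and B. Santiago~\cite{DGS} prove a quantitative covering property of the
blender, and build Markov rectangles using fake foliations and distortion estimates.
\end{itemize}
Later, J. Zhang~\cite{Z} showed that blenders can be dispensed with under the different assumption
that the center is mostly expanding. His argument also draws on Liao's lemma and on the horseshoe
criterion of~\cite{YZ}.

The proof given here has three steps.
\begin{enumerate}
\item If the strong stable foliation is minimal, orbit segments whose center is contracted backwards
can be concatenated with a fixed gap. The set of \emph{all} orbits which follow such concatenations
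is hyperbolic, and its entropy can be counted (Section~\ref{s.sets}).
\item Open and densely in $\cU(M)$, every strong unstable disc contains a point whose center is
uniformly expanded in the future. This is the SH property of E. Pujals and M. Sambarino~\cite{PS}.
We get it from one explicit perturbation, $t\mapsto t+\eta\sinh(Kt)$, of a segment of neutral
periodic points (Section~\ref{s.SH}).
\item If the center exponent of $\mu$ is non-negative, we prolong $\mu$-typical segments by a short
piece of an orbit from the second step. The first step then applies (Section~\ref{s.proof}).
\end{enumerate}
Besides basic invariant manifold theory and ergodic theory, we use only Katok's entropy formula,
Anosov's closing lemma and Franks' lemma. They are stated in Section~\ref{s.pre}.

Several ideas are borrowed. The concatenation is Bowen's argument for specification~\cite{Bo},
applied at hyperbolic times in the sense of~\cite{ABV}. Compensating a neutral segment by a short
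expanding one is the strategy of~\cite{DGR,YZ,DGS}, and the use of center-unstable plaques with only
one minimal foliation appears in~\cite{Z}. The openness of the SH property is due to~\cite{PS}. Its
density in $\cU(M)$ is also known, because a blender and a minimal strong unstable foliation imply
it~\cite[Proposition 2.2]{HO}; see~\cite{CP} for much more general results. Perturbing a neutral
periodic orbit is also a step in the construction of blenders in~\cite{BD1}. What we have not found
in the literature is the direct proof of this density given in Section~\ref{s.SH}.

\begin{Remark}
As in the statement of~\cite{YZ}, the sets $\La_\e$ are not required to be locally maximal. The
basic sets of~\cite{DGS} can be recovered by applying~\cite{Ge} to an ergodic measure of almost
maximal entropy on $\La_\e$.
\end{Remark}

\section{Preliminary}\label{s.pre}

From now on, $f$ is partially hyperbolic and $\dim(E^c)=1$. For a continuous function $\psi$ on $M$
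we write $\|\psi\|=\max|\psi|$ and
$$S_k\psi=\sum_{i=0}^{k-1}\psi\circ f^i,\qquad
\omega_\psi(\delta)=\max\{|\psi(x)-\psi(y)|:\ud(x,y)\leq\delta\}.$$
We set $\varphi=\log\|Df|_{E^c}\|$, so that $S_k\varphi=\log\|Df^k|_{E^c}\|$. The center exponent of
an ergodic measure $\mu$ is $\lambda^c(\mu)=\int\varphi\,\ud\mu$.

\subsection{Strong foliations and plaques}

The facts in this subsection are standard, see~\cite{HPS}. We use a continuous Riemannian metric
which agrees with the given one on each of the three bundles and makes them orthogonal. Then
$\|Df^{-1}|_{(E^c\oplus E^u)(f(x))}\|=e^{-\varphi(x)}$. Fix $\theta\in(0,1)$ larger than
$\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$ everywhere. The closed balls of radius $r$ in the strong
leaves are denoted by $\cF^{ss}_r(x)$ and $\cF^{uu}_r(x)$. The bundles, and compact pieces of strong
leaves, vary continuously with the point and with the diffeomorphism in the $C^1$ topology.

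The plaque family theorem~\cite[Theorem 5.5]{HPS} gives a continuous family of $C^1$ embedded discs
$W(x)$, tangent to $E^c\oplus E^u$ at their centers $x$, such that $f^{-1}$ sends a uniform
neighborhood of $f(x)$ in $W(f(x))$ into $W(x)$. Let $W_r(x)$ be the closed ball of radius $r$ about
$x$ in $W(x)$. By uniform continuity of $Df^{-1}$ and of the tangent spaces to the plaques, for each
$\chi>0$ there is $r(\chi)>0$ such that
\begin{equation}\label{e.plaque}
f^{-1}\big(W_r(f(x))\big)\subset W_{r\exp(\chi-\varphi(x))}(x)
\qquad\text{for all $x\in M$ and $0\leq r\leq r(\chi)$.}
\end{equation}
The plaques are uniformly transverse to $\cF^{ss}$, which gives a local product structure:
\begin{itemize}
\item[(P1)] there is $r_0>0$ such that $\cF^{ss}_{r_0}(w)\cap W_{r_0}(x)$ never contains two points;
\item[(P2)] for each small $r>0$ there is $r'>0$ such that $\cF^{ss}_r(w)$ meets $W_r(x)$ whenever
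$\ud(x,w)\leq r'$.
\end{itemize}
If $\cF^{ss}$ is minimal, then by compactness all its balls of large enough radius are $r'$-dense in
$M$. In this case (P2) yields:
\begin{itemize}
\item[(P3)] for each small $r>0$ there is $L$ such that $\cF^{ss}_L(w)$ meets $W_r(x)$ for all
$x,w\in M$.
\end{itemize}

\subsection{The SH property}

Following~\cite{PS}, we say that $f$ has the \emph{SH property} if there is $\sigma>0$ such that for
each $\delta>0$ there is $C\geq0$ for which every disc $\cF^{uu}_\delta(x)$ contains a point $y$
with
\begin{equation}\label{e.SH}
S_k\varphi(f^j(y))\geq\sigma k-C\qquad\text{for all $j,k\geq0$.}
\end{equation}
It is enough to check this for one radius $\delta_0$. Indeed, if $\theta^l\delta_0\leq\delta$, choose
the point in $\cF^{uu}_{\delta_0}(f^l(x))$, pull it back by $f^{-l}$, and add $l(\sigma+\|\varphi\|)$
to $C$. The property does not depend on the metric, since a change of metric alters $S_k\varphi$ by a
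bounded amount.

\subsection{Katok's entropy formula}

A set is \emph{$(n,\delta)$-separated} if any two of its points $x\neq y$ satisfy
$\ud(f^i(x),f^i(y))\geq\delta$ for some $0\leq i<n$. Let $\mu$ be ergodic, and let $N(n,\delta)$ be
the least number of $(n,\delta)$-Bowen balls whose union has measure at least $1/2$.
By~\cite[Theorem 1.1]{Ka},
$h_\mu(f)=\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log N(n,\delta)$, and this number is finite
since $f$ is $C^1$. The Bowen balls centered at a maximal separated subset of a set cover that set.
Hence:

\begin{lemma}\label{l.katok}
Let $\mu$ be ergodic and $\alpha>0$. For every small $\delta>0$ and then every large $n$, each set of
measure at least $1/2$ contains an $(n,\delta)$-separated set with at least
$e^{n(h_\mu(f)-\alpha)}$ points.
\end{lemma}

\subsection{The lemmas of Anosov and Franks}

\begin{lemma}[{\cite[Theorem 6.4.15]{KH}}]\label{l.anosov}
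Let $\La$ be a hyperbolic set and $\beta>0$. There is $\beta'>0$ such that, if $z\in\La$, $n\geq1$
and $\ud(f^n(z),z)<\beta'$, then some point $p=f^n(p)$ of $M$ satisfies $\ud(f^i(p),f^i(z))<\beta$
for $0\leq i<n$.
\end{lemma}

In the next statement, $\exp$ refers to a fixed smooth metric. The formula for $g$ is the one
produced by the cut-off construction in Franks' proof.

\begin{lemma}[{\cite[Lemma 1.1]{Fr}}]\label{l.franks}
For each $C^1$ neighborhood $\cW$ of $f$ there is $\beta>0$ with the following property. Given a
periodic orbit $O$ of $f$ and linear maps $L_x\colon T_xM\to T_{f(x)}M$ with
$\|L_x-Df(x)\|\leq\beta$ for $x\in O$, there is $g\in\cW$ which equals
$\exp_{f(x)}\circ L_x\circ\exp_x^{-1}$ near each $x\in O$.
\end{lemma}

\section{Hyperbolic sets derived from expanding segments}\label{s.sets}

For $\chi>0$ and $C\geq0$, we call the orbit segment $(x,m)$ \emph{$(\chi,C)$-expanding} if
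$$S_k\varphi(f^{m-k}(x))\geq\chi k-C\qquad\text{for $0\leq k\leq m$.}$$

\begin{theorem}\label{thm.sets}
Assume that $\cF^{ss}$ is minimal, and let $\chi>0$. For every sufficiently small $\delta>0$ and
every $C\geq0$, there are positive integers $T,N,m_0$ with the following property. Let $m\geq m_0$,
and let $\Gamma$ be a non-empty $(m,3\delta)$-separated set such that $(x,m)$ is
$(\chi,C)$-expanding for all $x\in\Gamma$. Then there is a hyperbolic set $\La$ of index $\dim(E^s)$
such that
\begin{equation}\label{e.entropy}
\log\#\Gamma\leq(m+T)\,h_{top}(f|_\La)\leq\log\#\Gamma+T\log N,
\end{equation}
and, for every continuous $\psi$, every $a\in\mathbb R$ and every $\nu\in\cM_{inv}(\La,f)$,
\begin{equation}\label{e.measure}
\Big|\int\psi\,\ud\nu-a\Big|\leq\max_{x\in\Gamma}\Big|\frac{S_m\psi(x)}{m}-a\Big|
+\omega_\psi(\delta)+\frac{2T\|\psi\|}{m}.
\end{equation}
\end{theorem}

Note that the smallness required of $\delta$ does not depend on $C$. The idea is the following. The
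plaque at the end of an expanding segment follows the segment backwards, and it meets every strong
stable leaf. So a segment can be placed in front of any orbit. We do not control what happens in the
gap between them, since the gap is short compared with $m$.

\begin{proof}
Choose $0<\rho\leq r(\chi/4)$ so small that $\rho e^{\chi/4+\|\varphi\|}\leq r_0$ and
$\rho\|Df^{-1}\|\leq r_0$. We require that $\omega_\varphi(\delta)\leq\chi/4$ and, using (P2), that
$\cF^{ss}_\rho(w)$ meets $W_\rho(x)$ whenever $\ud(x,w)\leq2\delta$.

Given $C$, take $r>0$ with $re^C\leq\min\{r(\chi),\delta/2\}$, take $L$ from (P3) for this $r$, and
take $T\geq 1$ with $L\theta^T\leq(1-\theta)\delta/2$. Cover $M$ by $N$ closed balls of radius
$\delta$. Choose $m_0$ with $C+2T\|\varphi\|\leq m_0\chi/4$.

Let $m$ and $\Gamma$ be as in the statement, and put $\tau=m+T$. We say that a point $z$
\emph{traces} a sequence $(x_j)$ of points of $\Gamma$ if
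$$\ud(f^{j\tau+i}(z),f^i(x_j))\leq\delta\qquad\text{for all $j$ and all $0\leq i<m$.}$$

\begin{claim}\label{c.trace}
Every sequence in $\Gamma^{\Z}$ is traced by some point.
\end{claim}

\begin{proof}
For $x\in\Gamma$ and $0\leq k\leq m$, the numbers $r\exp(k\chi-S_k\varphi(f^{m-k}(x)))$ are at most
$re^C$. So~\eqref{e.plaque} can be applied repeatedly, and
\begin{equation}\label{e.back}
f^{-k}\big(W_r(f^m(x))\big)\subset W_{\delta/2}(f^{m-k}(x))\qquad\text{for $0\leq k\leq m$.}
\end{equation}
By compactness, it suffices to trace a finite sequence $x_0,\dots,x_J$. Put $z_J=x_J$. For
$j=J-1,\dots,0$, use (P3) to choose $z_j$ with
$$f^m(z_j)\in W_r(f^m(x_j))\cap\cF^{ss}_L(f^{-T}(z_{j+1})).$$
By~\eqref{e.back}, $\ud(f^i(z_j),f^i(x_j))\leq\delta/2$ for $0\leq i<m$. By the choice of $T$,
$f^\tau(z_j)\in\cF^{ss}_{(1-\theta)\delta/2}(z_{j+1})$. As $f^\tau$ contracts strong stable leaves by
a factor $\theta$ at least, induction on $j$ gives $f^{j\tau}(z_0)\in\cF^{ss}_{\delta/2}(z_j)$. Hence
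$z_0$ traces the sequence.
\end{proof}

Let $\La_0$ be the set of all points which trace some sequence in $\Gamma^\Z$. It is compact and
$f^\tau$-invariant, so $\La=\bigcup_{i=0}^{\tau-1}f^i(\La_0)$ is compact and $f$-invariant. If $z$
traces $(x_j)$, then for every continuous $\psi$,
$$\Big|\frac{S_\tau\psi(z)}{\tau}-\frac{S_m\psi(x_0)}{m}\Big|
\leq\omega_\psi(\delta)+\frac{2T\|\psi\|}{m}.$$
Each orbit in $\La$ is a succession of such blocks of length $\tau$, so Birkhoff's theorem
gives~\eqref{e.measure}. For $\psi=\varphi$, we have $S_m\varphi(x_0)\geq\chi m-C$, and the choices
of $\delta$ and $m_0$ give $S_\tau\varphi\geq\tau\chi/2$ on $\La_0$. Therefore $S_k\varphi-k\chi/2$
is bounded below on $\La$, uniformly in $k\geq0$. Thus $E^c$ is uniformly expanded over $\La$, and
$\La$ is hyperbolic of index $\dim(E^s)$.

Points which trace sequences with different words $x_0\cdots x_{J-1}$ are
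$(J\tau,\delta)$-separated. With Claim~\ref{c.trace}, this proves the first inequality
in~\eqref{e.entropy}. For the second one we need expansiveness at the scale $2\delta$.

\begin{claim}\label{c.expansive}
If $z,z'\in\La$ and $\ud(f^i(z),f^i(z'))\leq2\delta$ for all $i\in\Z$, then $z=z'$.
\end{claim}

\begin{proof}
Pick $u_i\in\cF^{ss}_\rho(f^i(z'))\cap W_\rho(f^i(z))$. By the choice of $\rho$, both $u_i$ and
$f^{-1}(u_{i+1})$ lie in $\cF^{ss}_{r_0}(f^i(z'))\cap W_{r_0}(f^i(z))$, so they are equal by (P1).
Let $\rho_i\leq\rho$ be the distance from $u_i$ to $f^i(z)$ in the plaque. By~\eqref{e.plaque},
$\rho_i\leq e^{\chi/4-\varphi(f^i(z))}\rho_{i+1}$, and so
$$\rho_i\leq\rho\exp\big(k\chi/4-S_k\varphi(f^i(z))\big)\longrightarrow0\qquad\text{as $k\to\infty$.}$$
Hence $f^i(z)=u_i\in\cF^{ss}_\rho(f^i(z'))$ for all $i$. It follows that
$\ud(z,z')\leq\theta^{|i|}\rho$ for all $i<0$.
\end{proof}

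An \emph{itinerary} of $z\in\La_0$ consists of a sequence $(x_j)$ traced by $z$ and of a choice, for
all $j\in\Z$ and $m\leq i<\tau$, of one of the $N$ balls containing $f^{j\tau+i}(z)$. The itineraries
of points of $\La_0$ form a closed invariant subset of the full shift on $\#\Gamma\cdot N^T$ symbols.
By Claim~\ref{c.expansive} an itinerary determines its point. The resulting map onto $\La_0$ has a
closed graph, so it is continuous. Thus $f^\tau|_{\La_0}$ is a factor of this subshift, and
$\tau\,h_{top}(f|_\La)=h_{top}(f^\tau|_{\La_0})\leq\log\#\Gamma+T\log N$.
\end{proof}

\section{Center expansion derived from neutral periodic orbits}\label{s.SH}

This section is devoted to the following statement.

\begin{theorem}\label{thm.SH}
The SH property holds on a $C^1$ open and dense subset of $\cU(M)$.
\end{theorem}

We first find periodic orbits whose center exponent is close to zero. We then perturb near one of
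them.

\subsection{Weak periodic orbits}

\begin{lemma}\label{l.weak}
Every $f\in\cU(M)$ has periodic orbits with arbitrarily small positive center exponent.
\end{lemma}

\begin{proof}
The two saddles of different indices are a periodic point $p$ with center exponent $\lambda>0$ and a
periodic point $q$ with negative center exponent. Fix $\chi\in(0,\lambda)$, and let
$B=\sup_{j\geq0}(S_j\varphi(q)-j\chi)$, so that $0\leq B<\infty$.

For $y\in\cF^{ss}(p)$, the sequence $a_j=S_j\varphi(y)-j\chi$ tends to $+\infty$. Let $m$ be the
first index with $a_m>B+1$. Then $a_m\geq a_j$ for all $j\leq m$, which means that $(y,m)$ is
$(\chi,0)$-expanding. Moreover $0<a_m\leq B+1+\|\varphi\|$. Since $\cF^{ss}(p)$ is dense, we can let
$y$ tend to $q$. Then $m\to\infty$ by the definition of $B$, and therefore
$S_m\varphi(y)/m\to\chi$.

Apply Theorem~\ref{thm.sets} with $C=0$, with $\omega_\varphi(\delta)\leq\chi/4$, and with
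$\Gamma=\{y\}$ for $y$ close to $q$. By~\eqref{e.measure}, we get a hyperbolic set $\La$ carrying an
ergodic measure $\nu$ with $|\lambda^c(\nu)-\chi|\leq\chi/2$. A $\nu$-typical point $z\in\La$ is
recurrent and satisfies $S_n\varphi(z)/n\to\lambda^c(\nu)$. Closing a long recurrent segment of its
orbit by Lemma~\ref{l.anosov} gives a periodic orbit with center exponent in $(0,2\chi)$.
\end{proof}

\subsection{A perturbation of a neutral segment}

\begin{proposition}\label{p.sinh}
Assume that $\cF^{uu}$ is minimal and that $f$ has a periodic point $p$, of minimal period $\pi$,
near which
$$f^\pi(a,t,b)=(A_sa,\pm t,A_ub),\qquad(a,t,b)\in E^s(p)\times E^c(p)\times E^u(p),$$
in exponential coordinates, with $A_s,A_u$ linear and $\|A_s\|<1$. Then every $C^1$ neighborhood of
$f$ contains a non-empty open set of diffeomorphisms with the SH property.
\end{proposition}

Let us describe the idea. By minimality, every strong unstable disc reaches the stable set of the
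neutral segment within a time $T$, and $T$ is the same for all small perturbations. So the center
derivative loses a bounded factor on the way. We then make points drift along the segment with speed
$\eta\sinh(Kt)$. A point which drifts by one unit gains a factor at least $e^{K/2}$, however small
$\eta$ is. We choose $K$ to beat the loss, and only afterwards $\eta$ to make the perturbation small.

\begin{proof}
Identify $E^c(p)$ with $\mathbb R$, and write $Q_R=\{|a|,|t|,|b|\leq R\}$. After rescaling the
coordinates, we may assume that:
\begin{itemize}
\item[--] the formula for $f^\pi$ holds on $Q_8$, and $f^i(Q_8)\cap Q_8=\emptyset$ for $0<i<\pi$;
\item[--] over $Q_8$, the form $dt$ does not vanish on $E^c$, and $E^u$ is transverse to $\{b=0\}$.
\end{itemize}
Fix $r>0$ such that, if $w\in Q_6$ and $\ud(w,w')\leq2r$, then $w'\in Q_7$ and
$|t(w)-t(w')|\leq1$. Let
$$\Sigma=\{|a|<1,\ 1<t<2,\ b=0\}.$$
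By minimality, every strong unstable leaf crosses $\Sigma$ transversally. Such a crossing persists
when the base point of the leaf and the diffeomorphism move slightly. As $M$ is compact, there are a
neighborhood $\cW$ of $f$, as small as we wish, and positive constants $L,H$ such that every
$g\in\cW$ is partially hyperbolic and satisfies, in the metric fixed for $f$:
\begin{itemize}
\item[--] every disc $\cF^{uu}_{g,L}(x)$ meets $\Sigma$;
\item[--] $\|Dg^{-1}|_{E^u_g}\|\leq\theta$ and $\|\varphi_g\|\leq H$;
\item[--] $e^{-H}\|v\|\leq|dt(v)|\leq e^H\|v\|$ for all $v\in E^c_g$ based in $Q_8$.
\end{itemize}
Here the subscript $g$ marks objects attached to $g$, and $S_k\varphi_g$ will be summed along
$g$-orbits. Choose an integer $T$ with $\theta^T\leq\min\{1/2,r/L\}$, and set $K=2(T+2)H+4$.

Let $\beta$ be a smooth function which equals $1$ near $Q_7$ and is supported in the interior of
$Q_8$. Define
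$$\Phi(a,t,b)=\big(a,\ t+\eta\,\beta(a,t,b)\sinh(Kt),\ b\big),$$
extended by the identity outside $Q_8$. Take $\eta>0$ so small that $\Phi$ is a diffeomorphism,
$g=f\circ\Phi$ belongs to $\cW$, and $\eta K\cosh(8K)\leq1$. Near $Q_7$ we have
$$g^\pi(a,t,b)=(A_sa,\pm\zeta(t),A_ub),\qquad\zeta(t)=t+\eta\sinh(Kt).$$
For $|t|\leq7$ we have $|\zeta(t)|-|t|=\eta\sinh(K|t|)\leq1$. Since $\log(1+s)\geq s/2$ on $[0,1]$,
\begin{equation}\label{e.gain}
\log\zeta'(t)\geq\frac{\eta K}{2}\cosh(Kt)\geq\frac K2\big(|\zeta(t)|-|t|\big).
\end{equation}

\begin{claim}\label{c.gain}
For each $x\in M$ there are $k\geq T$ and $y\in\cF^{uu}_{g,r}(x)$ such that $S_k\varphi_g>1$ on the
compact set $g^{-k}\big(\cF^{uu}_{g,2r}(g^k(y))\big)$.
\end{claim}

\begin{proof}
Take $y_0\in\Sigma\cap\cF^{uu}_{g,L}(g^T(x))$. Then $y=g^{-T}(y_0)$ lies in $\cF^{uu}_{g,r}(x)$. Put
$y_j=g^{j\pi}(y_0)$. As long as $|t(y_j)|<5$, the next point still satisfies $|a|<1$ and $b=0$, and
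$|t|$ grows by an amount between $\eta\sinh K$ and $1$. So there is a first $n$ with
$|t(y_n)|\geq5$, and $y_0,\dots,y_n\in Q_6$. Set $k=T+n\pi$.

Let $z\in g^{-k}\big(\cF^{uu}_{g,2r}(g^k(y))\big)$ and $z_j=g^{T+j\pi}(z)$. Since $g^{-1}$ contracts
strong unstable leaves, $\ud(z_j,y_j)\leq2r$ for $0\leq j\leq n$. Hence $z_0,\dots,z_n\in Q_7$, and
their coordinates $t_j=t(z_j)$ satisfy $|t_0|\leq3$, $|t_n|\geq4$ and $|t_{j+1}|=|\zeta(t_j)|$. On
$Q_7$ we have $dt\circ Dg^\pi=\pm\zeta'(t)\,dt$. We apply this to a center vector at $z_0$, compare
$|dt|$ with the norm at $z_0$ and at $z_n$, and use~\eqref{e.gain}:
$$S_k\varphi_g(z)\geq-TH-2H+\sum_{j=0}^{n-1}\log\zeta'(t_j)
\geq-(T+2)H+\frac K2\big(|t_n|-|t_0|\big)\geq2.\qedhere$$
\end{proof}

For a fixed $k$, the conclusion of Claim~\ref{c.gain} is an open condition on the pair $(g,x)$,
because $\varphi_g$ and the strong unstable discs vary continuously. By compactness of $M$, there are
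an integer $k_*$ and a neighborhood $\cW'\subset\cW$ of $g$ such that the claim holds for all
diffeomorphisms in $\cW'$ and all $x$, with $T\leq k\leq k_*$.

Now let $g$ denote any element of $\cW'$, and write $D(x)=\cF^{uu}_{g,2r}(x)$. In the claim, the
point $x'=g^k(y)$ satisfies $g^{-k}(D(x'))\subset D(x)$, since $r+2r\theta^k\leq2r$. Starting from
any $x_0$ and repeating, we obtain points $x_j$ and times $k_j\leq k_*$ such that
$g^{-k_j}(D(x_{j+1}))$ is contained in $D(x_j)$ and $S_{k_j}\varphi_g>1$ on it. The compact sets
$g^{-(k_0+\dots+k_{j-1})}(D(x_j))$ are nested, so they have a common point $y\in D(x_0)$. The forward
orbit of $y$ is cut into blocks of length at most $k_*$, and the sum of $\varphi_g$ over each block
exceeds $1$. Any piece of this orbit consists of whole blocks and at most $2k_*$ further points.
Therefore~\eqref{e.SH} holds with $\sigma=1/k_*$ and $C=2+2k_*H$.
\end{proof}

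\begin{proof}[Proof of Theorem~\ref{thm.SH}]
Let $f\in\cU(M)$, and let $\cW\subset\cU(M)$ be a small open neighborhood of $f$. By
Lemma~\ref{l.weak}, $f$ has a periodic point $p$, of minimal period $\pi$, whose center exponent
$\lambda$ is as small as we wish. Along its orbit, let $L_x$ be $Df$ on $E^s\oplus E^u$ and
$e^{-\lambda}Df$ on $E^c$. For small $\lambda$, Lemma~\ref{l.franks} gives $g\in\cW$ such that
$g^\pi$ is linear near $p$ in exponential coordinates. This linear map contracts $E^s(p)$, expands
$E^u(p)$, and is $\pm\mathrm{Id}$ on $E^c(p)$, so these spaces are also the bundles of $g$ at $p$.
The strong unstable foliation of $g$ is minimal because $g\in\cU(M)$. By Proposition~\ref{p.sinh},
$\cW$ contains a non-empty open set on which the SH property holds.
\end{proof}

\section{Ergodic measures approached by hyperbolic sets}\label{s.proof}

We now combine the two previous sections.

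\begin{theorem}\label{thm.approach}
Assume that $\cF^{ss}$ is minimal and that $f$ has the SH property. Then every ergodic measure $\mu$
with $\lambda^c(\mu)\geq0$ is approached by hyperbolic sets of index $\dim(E^s)$.
\end{theorem}

\begin{proof}
Fix $\alpha\in(0,1)$ and a finite set $\Psi$ of continuous functions with $\varphi\in\Psi$. Let
$\sigma\leq1$ be given by the SH property, and put
$$\chi=\alpha\sigma/5,\qquad h_\alpha=\max\{h_\mu(f)-\alpha,0\}.$$
Choose $\delta>0$ so small that Theorem~\ref{thm.sets} applies, that Lemma~\ref{l.katok} applies at
the scale $5\delta$, and that $\omega_\psi(\delta)\leq\chi$ for all $\psi\in\Psi$. The SH property
gives $C$ for this $\delta$, and then Theorem~\ref{thm.sets} gives $T,N,m_0$. None of these constants
depends on the integer $n$ below.

By Birkhoff's theorem, the measure of the set
$$G_n=\Big\{x:\ \Big|S_j\psi(x)-j\int\psi\,\ud\mu\Big|\leq\chi n
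\ \text{ for all $\psi\in\Psi$ and $0\leq j\leq n$}\Big\}$$
tends to $1$. For large $n$, it therefore contains an $(n,5\delta)$-separated set with exactly
$\lceil e^{nh_\alpha}\rceil$ points. For each point $x$ of this set, choose
$y\in\cF^{uu}_\delta(f^n(x))$ satisfying~\eqref{e.SH}, and put $x'=f^{-n}(y)$. Then
$\ud(f^i(x'),f^i(x))\leq\delta$ for $0\leq i\leq n$. Let $m=n+\lceil\alpha n\rceil\leq2n$. The points
$x'$ form an $(m,3\delta)$-separated set $\Gamma$ with $\lceil e^{nh_\alpha}\rceil$ elements.

\begin{claim}
Each segment $(x',m)$ is $(\chi,C)$-expanding.
\end{claim}

\begin{proof}
For $k\leq m-n$, the required inequality follows from~\eqref{e.SH}, as $\sigma\geq\chi$. For
$m-n<k\leq m$, put $j=m-k<n$. Since $x\in G_n$ and $\lambda^c(\mu)\geq0$,
$$S_{n-j}\varphi(f^j(x'))\geq S_n\varphi(x)-S_j\varphi(x)-\chi n\geq-3\chi n.$$
On the other hand, $S_{m-n}\varphi(y)\geq\sigma\alpha n-C=5\chi n-C$. Adding the two estimates gives
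$S_k\varphi(f^j(x'))\geq2\chi n-C\geq\chi k-C$.
\end{proof}

For large $n$, let $\La^{(n)}$ be the hyperbolic set which Theorem~\ref{thm.sets} associates with
$\Gamma$. By~\eqref{e.entropy},
$$h_{top}(f|_{\La^{(n)}})\longrightarrow\frac{h_\alpha}{1+\alpha}\qquad\text{as $n\to\infty$.}$$
For $\psi\in\Psi$ and $x'\in\Gamma$ we have
$|S_m\psi(x')-m\int\psi\,\ud\mu|\leq2\chi n+2(m-n)\|\psi\|$. When $n$ is large, $m-n\leq\alpha m$,
and~\eqref{e.measure} shows that every $\nu\in\cM_{inv}(\La^{(n)},f)$ satisfies
$$\Big|\int\psi\,\ud\nu-\int\psi\,\ud\mu\Big|
\leq3\chi+2\alpha\|\psi\|+\frac{2T\|\psi\|}{m}\leq\alpha(1+2\|\psi\|).$$
Given $\e>0$, the $\e$-ball about $\mu$ contains a weak$*$ neighborhood defined by finitely many
functions. We put these functions in $\Psi$, take $\alpha$ small, and then take $n$ large. The set
$\La_\e=\La^{(n)}$ has the two required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
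Let $\cV^+$ be the open and dense subset of $\cU(M)$ given by Theorem~\ref{thm.SH}. Inversion is a
homeomorphism of $\cU(M)$, so
$$\cV(M)=\{f:\ f\in\cV^+\text{ and }f^{-1}\in\cV^+\}$$
is also open and dense in $\cU(M)$. Let $f\in\cV(M)$, and let $\mu$ be ergodic.

If $\lambda^c(\mu)\geq0$, Theorem~\ref{thm.approach} shows that $\mu$ is approached by hyperbolic
sets of index $\dim(E^s)$. If $\lambda^c(\mu)\leq0$, we apply the same theorem to $f^{-1}$, which has
the same invariant measures, hyperbolic sets and entropies as $f$. The sets obtained have index
$\dim(E^u)$ for $f^{-1}$, hence index $\dim(E^s)+1$ for $f$. A non-hyperbolic measure has
$\lambda^c(\mu)=0$, so both cases apply to it.
\end{proof}

\end{document}
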